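# Pinched Arnol'd tongues: porosity, measure zero and exact codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland proved that the family $x\mapsto x+\omega+b\phi(x)$ has no pinched Arnol'd tongue for a dense $G_\delta$ set of Lipschitz, $C^r$, or piecewise linear forcings $\phi$ with $k\ge3$ break points. We strengthen all three statements. In the Lipschitz class, and in $C^r$ for non-integer $r>1$, there is no pinching on an *open* dense set. With $k$ break points, the pinching forcings have codimension exactly $k-2$. In all the usual function spaces, absence of pinching is prevalent, even along families with finitely many extra parameters. Openness fails in the piecewise linear classes and in $C^r$ for integer $r$, where pinching is dense. We also settle the $C^0$ case, which Boyland left open.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\lambda$ be Lebesgue measure, and let $R_a(x)=x+a$. For a *forcing* $\phi\in C^0(\mathbb T)$ put
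$$f_{b,\omega,\phi}(x)=x+\omega+b\phi(x).$$
Fractions $p/q$ are in lowest terms. We say that $\phi$ *pinches at $(b,p/q)$* if $b>0$ and $f_{b,\omega,\phi}^q=R_p$ for some $\omega$. This is the condition for the $p/q$-tongue to shrink to a point at height $b$. Let $\mathcal P$ be the set of forcings that pinch at some $(b,p/q)$. It is invariant under multiplication by positive constants, addition of constants, and translation of $x$.

Put
$$m(\phi)=\sup_{x<y}\frac{\phi(x)-\phi(y)}{y-x},\qquad \mathcal S=\{\phi: m(\phi)=1\}.$$
The elements of $\mathcal S$ are the *standard-like* forcings of [B].

Up to translation and an additive constant, a standard-like piecewise linear (PL) forcing with $k$ break points vanishes at $0$ and has slopes $w_1,\dots,w_k$ on consecutive arcs of lengths $\ell_1,\dots,\ell_k$, starting at $0$. Here $(w,\ell)$ lies in the $(2k-3)$-dimensional set
$$\mathcal T_k=\Big\{(w,\ell):\ \ell_i>0,\ \sum\ell_i=1,\ \sum w_i\ell_i=0,\ w_i\ne w_{i-1},\ w_1=\min_i w_i=-1\Big\},$$
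with indices mod $k$. We identify $(w,\ell)$ with its forcing.

### Previous results

Herman [H, Ch. III] showed that nonconstant trigonometric polynomials never pinch, and that for a generic diffeomorphism $g$ no map $R_\omega\circ g$ has finite order. Campbell, Galeeva, Tresser and Uherka [CGTU] showed that every forcing in $\mathcal T_2$ pinches. The best general result I know of is the following.

**Theorem (Boyland [B]).** *The non-pinching forcings contain a dense $G_\delta$ subset of the standard-like forcings in each of these classes: PL with $k\geq3$ break points, Lipschitz, and $C^r$ with $r>0$.*

The $C^r$ proof uses density of trigonometric polynomials, so it concerns integer $r$ and $r=\infty$. Boyland asks about genericity in the sense of measure, and leaves the $C^0$ case open.

Glendinning, Ma and Montaldi [GMM] characterise PL maps of finite order. In their §7 they count $k$ relations that such a map with $k$ break points must satisfy. This count predicts the codimension in Theorem B below, but the relations are not shown there to be independent.

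### New results

Let $n\ge1$ be an integer, let $0<\alpha<1$, and let $[g]_\alpha$ denote the Hölder seminorm. Consider the following spaces of functions on $\mathbb T$, normed by $\|\phi\|_X=\|\phi\|_\infty+|\phi|_X$:

* $X=C^{n-1,1}$, with $|\phi|_X=\|\phi^{(n)}\|_{L^\infty}$ and $c_X=1$. For $n=1$ this is the Lipschitz class.
* $X=C^{n+\alpha}$, with $|\phi|_X=[\phi^{(n)}]_\alpha$ and $c_X=1/14$.

**Theorem A (open and dense).** *Let $X$ be one of these spaces.*

1. *For every separable $Y\subset X$ there is $\psi\in X$ with $|\psi|_X\le1$ such that*
$$\phi+t\psi+u\notin\mathcal P\quad\text{whenever }\phi\in Y,\ t\in\mathbb R,\ u\in X,\ |u|_X<c_X|t|.$$
2. *The non-pinching forcings contain an open dense subset of $\mathcal S\cap X$. In fact $\mathcal P$ is porous: for each $\phi\in\mathcal S\cap X$ there is $\kappa>0$ such that every small ball $B(\phi,\rho)$ contains a ball of radius $\kappa\rho$, centred in $\mathcal S\cap X$, that misses $\mathcal P$.*
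3. *For every compact metric space $\Lambda$, the families that avoid $\mathcal P$ contain an open dense subset of $C(\Lambda,\mathcal S\cap X)$.*

These open sets work for all tongues and all $b>0$ at once.

**Theorem B (exact codimension).** *Let $k,q\ge2$. The set $\mathcal P_{k,p/q}$ of forcings in $\mathcal T_k$ whose $p/q$-tongue pinches is semialgebraic. It is empty if $q=2$ and $k$ is odd. Otherwise it has dimension exactly $k-1$, that is, codimension $k-2$.*

*Hence $\mathcal P\cap\mathcal T_k$ has Hausdorff dimension $k-1$, and it has Lebesgue measure zero in $\mathcal T_k$ when $k\ge3$. Moreover, if $\mathbb Q(w,\ell)$ has transcendence degree at least $k$, then $(w,\ell)\notin\mathcal P$.*

For example, by the Lindemann–Weierstrass theorem, the forcing in $\mathcal T_3$ with $\ell_1=e^{-1}$, $\ell_2=e^{-\sqrt2}$ and $w_2=e^{-\sqrt3}$ has no pinched tongue.

**Theorem C (measure zero and infinite codimension).**

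1. *Let $e_1,e_2,\dots$ span a dense subspace of $C^0(\mathbb T)$. Let $a_1,a_2,\dots$ be independent real random variables with densities, such that $\xi=\sum a_ne_n$ converges uniformly almost surely. Let $Z\subset C^0(\mathbb T)$ be $\sigma$-compact and of finite Hausdorff dimension. Then almost surely $(Z+\xi)\cap\mathcal P=\emptyset$.*
2. *Let $X$ be any Fréchet space that is continuously embedded in $C^0(\mathbb T)$ and contains the trigonometric polynomials. Then $X\setminus\mathcal P$ is prevalent in $X$. Also, $\mathcal S\cap X$ is a Baire space, and its non-pinching elements form a dense $G_\delta$.*

In part 1, $Z$ can be a point, or the image of any locally Lipschitz family $\mathbb R^d\to C^0(\mathbb T)$. A Borel set is *prevalent* if some compactly supported probability measure gives full measure to all its translates [HSY]. Theorems B and C answer Boyland's question about measure, and $X=C^0$ gives the missing $C^0$ theorem.

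**Theorem D (sharpness).** *Fix $b\in(0,1)$. The forcings that pinch at height $b$ are dense in $\mathcal S\cap C^n$ for $n=0,1,\dots,\infty$, and in $\mathcal T_k$ for every $k\ge2$.*

The $C^n$ case of Theorem D is a short consequence of Herman's linearisation theorem. Theorems A and D give a dichotomy: *for real $r\ge1$, the pinching forcings are dense in $\mathcal S\cap C^r$ if $r$ is an integer, and nowhere dense otherwise.* We do not decide whether they are nowhere dense when $0<r<1$, although Theorem C applies there.

## 2. Proof of Theorem A

We use the same letter for a circle map and its lift.

### 2.1 Reductions and a necessary condition

**Part 1 implies parts 2 and 3.** Take $Y=\{\phi\}$, or let $Y$ be the image of the given family. For $\phi\in Y$ we have $|m(\phi+t\psi)-1|\le t\|\psi'\|_\infty$ when $t>0$. So for small $t>0$ the forcing
$$\phi_t=\frac{\phi+t\psi}{m(\phi+t\psi)}\in\mathcal S\cap X$$
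depends continuously on $\phi$ and satisfies $\|\phi_t-\phi\|_X\le Ct$, uniformly on the compact set $Y$. Since $\mathcal P$ is invariant under positive scaling and $m(\phi+t\psi)\le2$, the ball $B(\phi_t,c_Xt/2)$ misses $\mathcal P$. Both parts follow.

In part 1 the inequality on $u$ is strict, so we may replace $Y$ by a countable dense subset $\{\phi_1,\phi_2,\dots\}$. Put $g_l=\phi_l^{(n)}$.

**A necessary condition.** Suppose $\chi\in X$ and $f=f_{b,\omega,\chi}$ satisfies $f^q=R_p$. Then $f$ is increasing, and it is bi-Lipschitz because $f^{-1}=R_{-p}f^{q-1}$. The chain rule gives
$$\sum_{j=0}^{q-1}\log f'(f^jx)=0\quad\text{a.e.}\tag{1}$$
Put $A_j=((f^j)')^{n-1}/(f'\circ f^j)$. If $n\ge2$, differentiating (1) $n-1$ times gives
$$\sum_{j=0}^{q-1}A_j(x)\,f^{(n)}(f^jx)+B(x)=0\quad\text{a.e.},\tag{2}$$
where $B$ is a polynomial in the functions $1/(f'\circ f^j)$ and $f^{(i)}\circ f^j$ with $1\le i\le n-1$. Thus for $n\ge2$ the functions $A_j$ and $B$ are Lipschitz, and $A_j>0$. When $f\in C^n$, the identities hold everywhere.

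We shall contradict these identities by finding two orbits such that every term along one is larger than the corresponding term along the other. The difficulty is that $\psi$ must be chosen before $f$ and $q$ are known.

### 2.2 The spaces $C^{n-1,1}$

**Lemma 1.** *Let $\mathcal C$ be a countable family of measurable subsets of $\mathbb T$. There is a set $E$ with $\lambda(E)=1/2$ and the following property. Let $q\ge1$, let $h_1,\dots,h_q$ be bi-Lipschitz homeomorphisms of $\mathbb T$, and let $C_1,\dots,C_q\in\mathcal C$. If $\bigcap_j h_j^{-1}(C_j)$ has positive measure, then so do*
$$\bigcap_j h_j^{-1}(C_j\cap E)\qquad\text{and}\qquad\bigcap_j h_j^{-1}(C_j\setminus E).$$

*Proof.* Let $\mathfrak M$ be the complete metric space of measurable sets modulo null sets, with distance $\lambda(A\triangle A')$. Let $\mathfrak M_{1/2}$ be the closed subspace of sets of measure $1/2$. Let $H_L$ be the set of homeomorphisms $h$ such that $h$ and $h^{-1}$ are $L$-Lipschitz. It is compact in the uniform topology.

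The maps $(h,A)\mapsto h^{\pm1}(A)$ are continuous on $H_L\times\mathfrak M$. Indeed, they are $L$-Lipschitz in $A$, and they are continuous in $h$ when $A$ is a finite union of arcs.

We use the following fact.

$(*)$ *If $\mathcal A\subset\mathfrak M$ is a compact family of non-null sets and $0<\eta<1$, then some set of measure $\eta$ meets every member of $\mathcal A$ in positive measure.*

To prove it, let $V_M=\{x: Mx \bmod 1\in[0,\eta)\}$. As the integer $M$ tends to infinity, $\lambda(A\cap V_M)\to\eta\lambda(A)$ for finite unions of arcs $A$. These functions of $A$ are $1$-Lipschitz, so the convergence holds on all of $\mathfrak M$, uniformly on compact sets. Since $\min_{\mathcal A}\lambda>0$, the set $V_M$ works for large $M$.

Now fix $q$, an integer $L$, and $C_1,\dots,C_q$. For $h=(h_j)\in H_L^q$ put $A_h=\bigcap_j h_j^{-1}(C_j)$. The set $\Theta=\{h:\lambda(A_h)\ge1/L\}$ is compact. Hence
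$$\mathcal U=\Big\{E\in\mathfrak M_{1/2}:\ \lambda\Big(A_h\cap\bigcap_jh_j^{-1}(E)\Big)>0\text{ for all }h\in\Theta\Big\}$$
is open. We show that it is dense.

Let $E\in\mathfrak M_{1/2}$ and $0<\eta<1/2$, and put $A_h^0=A_h$. Suppose that $A_h^{j-1}$ is non-null and depends continuously on $h\in\Theta$. Apply $(*)$ to the compact family $\{h_j(A_h^{j-1}):h\in\Theta\}$ to obtain a set $U_j$ of measure $\eta/q$. Then
$$A_h^j=A_h^{j-1}\cap h_j^{-1}(U_j)$$
is again non-null and continuous in $h$. After $q$ steps we see that every set of measure $1/2$ containing $U=\bigcup U_j$ belongs to $\mathcal U$. Choose such a set $E'$ with $U\subset E'\subset E\cup U$. Then $\lambda(E\triangle E')\le2\eta$, which proves density.

There are countably many sets $\mathcal U$, and complementation is an isometry of $\mathfrak M_{1/2}$. By Baire's theorem, some $E$ lies in all of them together with its complement. ∎

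*Proof of Theorem A(1) for $X=C^{n-1,1}$.* Let $\mathcal C$ consist of the sets $I\cap g_l^{-1}(K)$, where $I$ is a half-open arc and $K$ a half-open interval, both with rational endpoints. Take $E$ from Lemma 1. Since $\lambda(E)=1/2$, there is $\psi\in X$ with $\psi^{(n)}=1$ on $E$ and $\psi^{(n)}=-1$ off $E$.

Let $\chi=\phi_l+t\psi+u$ with $\delta=|t|-|u|_X>0$. By symmetry we may take $t>0$. Suppose that $f=f_{b,\omega,\chi}$ satisfies $f^q=R_p$, with $b>0$.

Given $\rho>0$, partition $\mathbb T$, up to a null set, into finitely many members of $\mathcal C$ of diameter less than $\rho$ on which $g_l$ oscillates by less than $\delta$. For some members $C_0,\dots,C_{q-1}$, the set $\bigcap f^{-j}(C_j)$ is non-null. By Lemma 1 there are points $x,y$ with
$$f^jx\in C_j\cap E,\qquad f^jy\in C_j\setminus E\qquad(0\le j<q).$$
Each can be chosen from a set of positive measure, so we may assume that their orbits avoid all exceptional null sets. Then for every $j$,
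$$f^{(n)}(f^jx)-f^{(n)}(f^jy)\ \ge\ b\,(2t-2|u|_X-\delta)=b\delta .$$

If $n=1$, this contradicts (1). If $n\ge2$, subtract (2) at $y$ from (2) at $x$. Since $x$ and $y$ are within distance $\rho$, we obtain $b\delta\sum_jA_j(x)\le C\rho$, where $C$ depends only on $f$. This is false for small $\rho$. ∎

### 2.3 The spaces $C^{n+\alpha}$

For an interval $J=[x,y]$ put
$$\Delta g(J)=\frac{g(y)-g(x)}{(y-x)^\alpha}.$$
If the endpoints of $J'$ are within $\theta|J|$ of the corresponding endpoints of $J$, and $\theta<1/2$, then
$$|\Delta g(J)-\Delta g(J')|\le4\theta^\alpha[g]_\alpha.\tag{3}$$
Indeed, the numerators differ by at most $2\theta^\alpha|J|^\alpha[g]_\alpha$, and $\big|\,|J'|^\alpha/|J|^\alpha-1\big|\le2\theta$.

Given integers $N\ge3$ and $M\geq 10$, put $\varepsilon=1/M$ and $K=\lceil(\log M)^2\rceil$. An *$(N,M)$-array* is a family of arcs in $\mathbb T$,
$$J_{ij}=[a_j+id_j,\ a_j+id_j+h_j]\qquad(0\le i<K,\ 0\le j<q),$$
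such that:

* $1\le q\le N$, and $a_j,d_j,h_j\in\varepsilon^2\mathbb Z\cap[0,1]$;
* $\varepsilon/N^2\le h_j\le\varepsilon$;
* the $Kq$ arcs are at mutual distance greater than $3\varepsilon$.

We call $i$ the row index. There are at most $N(M^2+1)^{3N}$ such arrays.

**Lemma 2.** *Let $g_1,g_2,\dots\in C^\alpha(\mathbb T)$. There are $\gamma\in C^\alpha(\mathbb T)$ with $[\gamma]_\alpha\le7$, and integers $M_N$ $(N\ge3)$ with $N^4K_N^2\varepsilon_N^\alpha\le1$, such that every $(N,M_N)$-array has two rows $i,i'$ satisfying, for all $j<q$ and $l\le N$,*
$$\Delta\gamma(J_{ij})\ge\tfrac12,\qquad\Delta\gamma(J_{i'j})\le-\tfrac12,\qquad|\Delta g_l(J_{ij})-\Delta g_l(J_{i'j})|\le\tfrac1N.$$

*Proof. Step 1: a random function at one scale.* Fix $N$ and $M$. Let $T_{y,r}$ be the tent function on $\mathbb T$ supported on $[y,y+2r]$, with value $r^\alpha$ at $y+r$. Then $[T_{y,r}]_\alpha\le1$ and $\Delta T_{y,r}([y,y+r])=1$.

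For $v\in\mathbb Z/M$ choose, all independently and uniformly,
$$\sigma_v\in\{-1,0,1\},\qquad y_v\in[v\varepsilon,(v+1)\varepsilon],\qquad r_v\in[\varepsilon/N^2,\varepsilon].$$
Put $\gamma_N=\sum_v\sigma_vT_{y_v,r_v}$. The $v$-th term vanishes outside $(v\varepsilon,(v+3)\varepsilon)$, so at most three terms are nonzero at any point. Hence $\|\gamma_N\|_\infty\le3\varepsilon^\alpha$, and for every $J$,
$$|\Delta\gamma_N(J)|\le\min\big\{6,\ 6(\varepsilon/|J|)^\alpha,\ 3(N^2|J|/\varepsilon)^{1-\alpha}\big\}.\tag{4}$$
Also, the values of $\Delta\gamma_N$ on arcs at mutual distance greater than $3\varepsilon$ are independent.

Fix $\kappa>0$ with $4(2\kappa)^\alpha\le1/4$. Let $J=[a,a+h]$ with $\varepsilon/N^2\le h\le\varepsilon$, and let $a\in[v\varepsilon,(v+1)\varepsilon)$. Only the terms $v-2,\dots,v+1$ can be nonzero on $J$. With probability at least $\pi_N=3^{-4}(\kappa/N^2)^2$, we have $\sigma_v=1$, the other three signs are $0$, and $|y_v-a|,|r_v-h|\le\kappa\varepsilon/N^2$. In that event (3) gives $\Delta\gamma_N(J)\ge3/4$. Likewise $\Delta\gamma_N(J)\le-3/4$ with probability at least $\pi_N$. Note that $\pi_N$ does not depend on $M$.

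*Step 2: a union bound.* Fix an array. The vectors $(\Delta g_l(J_{ij}))_{l\le N,\,j<q}$, one for each row, lie in a cube whose size does not depend on $M$. By the pigeonhole principle there is a set of at least $K/B_N$ rows on which these vectors differ by at most $1/N$ in each coordinate. Here $B_N$ is independent of $M$ and of the array.

Each of these rows, independently of the others, satisfies $\Delta\gamma_N(J_{ij})\ge3/4$ for all $j$ with probability at least $\pi_N^N$. The same holds for $\Delta\gamma_N(J_{ij})\le-3/4$. So the probability that, for some array, the chosen rows do not include one of each kind is at most
$$2N(M^2+1)^{3N}\exp\big(-\pi_N^N(\log M)^2/B_N\big).$$
This tends to $0$ as $M\to\infty$. Thus for all large $M$ some realisation of $\gamma_N$ has both kinds of row in every array.

*Step 3: summing the scales.* By (4) there is $C_N\ge N^2$, independent of $M$, such that $|\Delta\gamma_N(J)|\le2^{-N}$ unless $|J|\in[\varepsilon/C_N,C_N\varepsilon]$. Choose the $M_N$ successively, so large that Step 2 applies, that $N^4K_N^2\varepsilon_N^\alpha\le1$, and that the intervals $[\varepsilon_N/C_N,C_N\varepsilon_N]$ are pairwise disjoint. Fix realisations $\gamma_N$ as in Step 2.

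The series $\gamma=\sum_{N\ge3}\gamma_N$ converges uniformly. Since $\sum_{N\ge3}2^{-N}=1/4$, we have $[\gamma]_\alpha\le6+1/4$. For the same reason, $|\Delta\gamma(J)-\Delta\gamma_N(J)|\le1/4$ for every arc $J$ of an $(N,M_N)$-array. ∎

*Proof of Theorem A(1) for $X=C^{n+\alpha}$.* Take $\gamma$ from Lemma 2, and take $\psi\in X$ with $\psi^{(n)}=(\gamma-\int\gamma)/7$. Let $\chi=\phi_l+t\psi+u$ with
$$\delta=|t|/7-2|u|_X>0.$$
Suppose that $f=f_{b,\omega,\chi}$ satisfies $f^q=R_p$, with $b>0$. Put $x_j=f^j(0)$ and $D_j=(f^j)'(0)>0$. The points $x_0,\dots,x_{q-1}$ are distinct mod $1$.

Take the difference of (2) between the endpoints of an interval $I$, and divide by $b|I|^\alpha$. If $n=1$, use (1) and the mean value theorem for $\log$ instead. Since Lipschitz functions have increments $o(|I|^\alpha)$, we get
$$\sum_{j<q}A_j(0)D_j^\alpha\ \Delta\chi^{(n)}(f^jI)\longrightarrow0\qquad\text{as both endpoints of }I\text{ tend to }0.\tag{5}$$

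Let $N\to\infty$, and write $\varepsilon=\varepsilon_N$ and $K=K_N$. Put
$$I_i=[iN\varepsilon,\ iN\varepsilon+\varepsilon/N]\qquad(0\le i<K).$$
These intervals lie in $[0,KN\varepsilon]$, and $KN\varepsilon\to0$. Let $a_j,d_j,h_j$ be the multiples of $\varepsilon^2$ nearest to $x_j \bmod 1$, $D_jN\varepsilon$ and $D_j\varepsilon/N$ respectively. For large $N$ they define an $(N,M_N)$-array.

Since $f^j(x)=x_j+D_jx+O(|x|^{1+\alpha})$, the endpoints of $f^j(I_i)$ and $J_{ij}$ differ mod $1$ by
$$O\big((KN\varepsilon)^{1+\alpha}+K\varepsilon^2\big)=O(\varepsilon/N^2)=o(h_j).$$
By (3), $\Delta\chi^{(n)}(f^jI_i)-\Delta\chi^{(n)}(J_{ij})\to0$ uniformly in $i$ and $j$.

Take the rows $i,i'$ given by Lemma 2, interchanging them if $t<0$. Then for every $j$,
$$\Delta\chi^{(n)}(f^jI_i)-\Delta\chi^{(n)}(f^jI_{i'})\ \ge\ \frac{|t|}7-2|u|_X-\frac1N-o(1)=\delta-o(1).$$
The coefficients in (5) are positive, so (5) cannot hold for both $I_i$ and $I_{i'}$. This contradiction completes the proof of Theorem A. ∎

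## 3. Proof of Theorem B

Fix $k$ and $p/q$. Let $F$ be the set of lifts $f$ of PL circle homeomorphisms with $f^q=R_p$ and exactly $k$ break points $0=x_1<\dots<x_k<1$. Put $x_{k+1}=1$. Let $s_i>0$ be the slope on $[x_i,x_{i+1}]$, and let $\ell_i=x_{i+1}-x_i$. We use $(s,\ell,f(0))$ as coordinates on $F$.

**Types.** As in [B] and [GMM], we sort these maps by the combinatorics of their break orbits. Suppose the break points of $f$ lie on $\nu$ orbits. These orbits lift to an increasing sequence $(z_j)_{j\in\mathbb Z}$ with
$$z_0=0,\qquad z_{j+\nu q}=z_j+1,\qquad f(z_j)=z_{j+\nu p}.$$
The orbits correspond to the residue classes of $j$ mod $\nu$. Write $x_i=z_{j_i}$. Then $0=j_1<\dots<j_k<j_{k+1}=\nu q$, and every residue class mod $\nu$ contains one of $j_1,\dots,j_k$. Call any tuple $(\nu;j_1,\dots,j_k)$ with these two properties a *type*. There are finitely many types.

Fix a type. For $0\le j<\nu q$ define $i(j)$ by $j_{i(j)}\le j<j_{i(j)+1}$, and regard $j$ as an element of $\mathbb Z/\nu q$. The gaps $a_j=z_{j+1}-z_j$ satisfy
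$$a_{j+\nu p}=s_{i(j)}\,a_j.\tag{6}$$
Let $\mathbf e_i$ $(i\in\mathbb Z/k)$ be the standard basis of $\mathbb R^k$. For $r\in\mathbb Z/\nu$ put
$$N_r=\sum_{j\equiv r\ (\mathrm{mod}\ \nu)}\mathbf e_{i(j)}.$$
The map $j\mapsto j+\nu p$ permutes each residue class cyclically. So (6) forces
$$N_r\cdot\log s=0\qquad(r\in\mathbb Z/\nu).\tag{7}$$

Conversely, take $s\in(0,\infty)^k$ satisfying (7) and $s_i\ne s_{i-1}$ for all $i$. Take arbitrary positive ratios $a_1/a_0,\dots,a_{\nu-1}/a_0$. Then (6) and $\sum a_j=1$ determine all the gaps, and hence a unique $f\in F$ of the given type. The coordinates of $f$ are rational functions over $\mathbb Q$ of $s$ and these ratios.

**Lemma 3.** *The vectors $N_0,\dots,N_{\nu-1}$ are linearly independent.*

*Proof.* The value $i(j)$ changes only at the indices $j_i$. Therefore
$$N_r-N_{r-1}=\sum_{i:\ j_i\equiv r}(\mathbf e_i-\mathbf e_{i-1}).\tag{8}$$
Suppose $c_0N_0+\sum_{r=1}^{\nu-1}c_r(N_r-N_{r-1})=0$. Summing the coordinates gives $c_0q=0$, so $c_0=0$. By (8),
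$$\sum_i c_{(j_i\bmod\nu)}(\mathbf e_i-\mathbf e_{i-1})=0.$$
Hence $c_{(j_i\bmod\nu)}$ does not depend on $i$. It equals $c_0=0$ for $i=1$, and every residue occurs. So all $c_r$ vanish. ∎

By Lemma 3, the maps of a given type are parametrised, bijectively and semialgebraically, by a manifold that is either empty or of dimension
$$(k-\nu)+(\nu-1)=k-1.$$
Thus $F$ is semialgebraic, and $\dim F=k-1$ if $F\neq\emptyset$. (For the dimension theory of semialgebraic sets see [BCR, §2.8].)

**When $F$ is nonempty.** Put $\tau_i=\log s_i-\log s_{i-1}\neq0$. By (8), the system (7) is equivalent to $N_0\cdot\log s=0$ together with
$$\sum_{i:\ j_i\equiv r}\tau_i=0\qquad\text{for all }r.$$
So each residue class contains at least $2$ of the indices $j_i$, and it contains at most $q$. If $q=2$, then $k$ must be even.

If $q\ge3$ or $k$ is even, write $k=k_0+\dots+k_{\nu-1}$ with $2\le k_r\le q$. Choose a type with $k_r$ indices in class $r$, and choose nonzero $\tau_i$ with sum zero in each class. These determine $\log s$ up to an additive constant, and we choose the constant so that $N_0\cdot\log s=0$. Hence $F\ne\emptyset$.

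**Passing to forcings.** Let $F^*=\{f\in F: s_1=\min s_i\}$. Conjugating by the translations $R_{x_i}$ shows that $F$ is a union of $k$ semialgebraic copies of $F^*$. So $\dim F^*=\dim F$. For $f\in F^*$ put
$$b=1-s_1\in(0,1),\qquad w_i=(s_i-1)/b.$$
The semialgebraic map $f\mapsto(w,\ell)$ sends $F^*$ onto $\mathcal P_{k,p/q}$.

This map has finite fibres. Given $(w,\ell)$ and a type, $b$ is a root of the polynomial
$$\prod_i(1+bw_i)^{N_{0,i}}-1.$$
The polynomial is nonzero, since $N_{0,1}\ge1$ and so its value at $b=1$ is $-1$. Given $b$, the value $\omega=f(0)$ is unique, because $f^q(0)$ is strictly increasing in $\omega$. Hence $\dim\mathcal P_{k,p/q}=\dim F$.

No nonconstant forcing pinches with $q=1$. The statements on measure and Hausdorff dimension therefore follow by taking the countable union over $p/q$.

Finally, (7) consists of $\nu$ independent monomial relations, so $\mathbb Q(s)$ has transcendence degree at most $k-\nu$. Adjoining the $\nu-1$ ratios gives a field of transcendence degree at most $k-1$ that contains all $w_i$ and $\ell_i$. ∎

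## 4. Proof of Theorem C

Fix $p/q$. Let $\mathrm{Per}$ be the set of continuous $f:\mathbb R\to\mathbb R$ with $f-\mathrm{id}$ $1$-periodic and $f^q=R_p$. Its elements are increasing homeomorphisms. In the uniform metric it is closed and separable. The next lemma shows that it lies locally in Lipschitz graphs of arbitrarily large codimension.

**Lemma 4.** *Let $f_0\in\mathrm{Per}$ and $D\ge1$. There are a closed neighbourhood $W$ of $f_0$ in $\mathrm{Per}$, and linearly independent $u_1,\dots,u_D\in\operatorname{span}(e_n)$, such that for all $f,g\in W$ and $t\in\mathbb R^D$,*
$$\max_l|t_l|\le2\,\|g-f-t\cdot u\|_\infty,\qquad\text{where }t\cdot u=\sum_l t_lu_l.$$

*Proof.* Choose $x_1,\dots,x_D$ with pairwise disjoint $f_0$-orbits in $\mathbb T$. By density of $\operatorname{span}(e_n)$ we can choose the $u_l$ so that
$$\sum_l|u_l(f^jx_i)-\delta_{il}|<\tfrac12\qquad(1\le i\le D,\ 0\le j<q)$$
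holds for $f=f_0$. It then holds for all $f$ in some closed neighbourhood $W$ of $f_0$.

Suppose the conclusion fails for some $f,g,t$, and choose $i$ with $|t_i|$ maximal. Then $|g-f-t_i|<|t_i|$ at each point $f^jx_i$. So $g-f$ has the sign of $t_i$ at all these points. If $t_i>0$, induction and monotonicity give
$$g^{j+1}x_i\ge g(f^jx_i)>f^{j+1}x_i\qquad(0\le j<q).$$
This contradicts $g^q=f^q$. The case $t_i<0$ is symmetric. Taking $f=g$ shows that the $u_l$ are linearly independent. ∎

*Proof of part 1.* Take $D>\dim_HZ+2$, and take $W$ and $u$ as in Lemma 4. Let
$$\mathcal B=\{\chi\in C^0(\mathbb T):\ f_{b,\omega,z+\chi}\in W\text{ for some }b>0,\ \omega\in\mathbb R,\ z\in Z\}.$$
This is an $F_\sigma$ set, because $(b,\omega,z)$ ranges over a $\sigma$-compact space. We claim that for each $\eta\in C^0(\mathbb T)$,
$$\{t\in\mathbb R^D:\eta+t\cdot u\in\mathcal B\}\text{ is Lebesgue null.}\tag{9}$$

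For an integer $L$, consider the quadruples $(b,\omega,z,t)$ with $z\in Z$ and
$$f_{b,\omega,z+\eta+t\cdot u}\in W,\qquad 1/L\le b\le L,\qquad\|z+\eta+t\cdot u\|_\infty\le L.$$
For two such quadruples, the difference of the corresponding maps is
$$b\,(t'-t)\cdot u+(\omega'-\omega)+(b'-b)(z'+\eta+t'\cdot u)+b(z'-z).$$
Lemma 4 gives
$$\max_l|t'_l-t_l|\le2L\big(|\omega'-\omega|+L|b'-b|+L\|z'-z\|_\infty\big).$$
So the values of $t$ that occur form a Lipschitz image of a subset of $\mathbb R^2\times Z$. This image has Hausdorff dimension at most $\dim_HZ+2<D$. Taking the union over $L$ proves (9).

Choose $N$ with all $u_l\in\operatorname{span}(e_1,\dots,e_N)$. By (9) and Fubini's theorem, for every $\eta$ the set
$$\Big\{a\in\mathbb R^N:\eta+\sum_{n\le N}a_ne_n\in\mathcal B\Big\}$$
is null. The random vector $(a_1,\dots,a_N)$ has a density and is independent of $\sum_{n>N}a_ne_n$. Hence $\mathbb P(\xi\in\mathcal B)=0$. Countably many neighbourhoods $W$ cover $\mathrm{Per}$, and there are countably many $p/q$. This proves part 1.

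*Proof of part 2.* The set $\mathcal P$ is $F_\sigma$ in $C^0(\mathbb T)$, as one sees by fixing $p/q$ and restricting $(b,\omega)$ to compact sets.

Let $(e_n)$ be the real trigonometric system. Let the $a_n$ be independent and uniform on $[-\epsilon_n,\epsilon_n]$. Choose $\epsilon_n>0$ decreasing so fast that $\xi=\sum a_ne_n$ converges both in $X$ and in $C^1$, uniformly in the coefficients. The law of $\xi$ then has compact support in $X$. By part 1 with $Z=\{\phi\}$, for every $\phi\in X$ we have $\phi+\xi\notin\mathcal P$ almost surely. This is prevalence.

The function $m$ is lower semicontinuous on $C^0(\mathbb T)$. Hence
$$\mathcal S=\{m\le1\}\cap\bigcap_{N\geq1}\{m>1-1/N\}$$
is a $G_\delta$. So $\mathcal S\cap X$ is a $G_\delta$ in a complete metric space, and is therefore a Baire space. Its non-pinching elements form a $G_\delta$ subset.

For density, let $\phi\in\mathcal S\cap X$. By part 1 there is a realisation of $\xi$ with $\phi+\xi/N\notin\mathcal P$ for all $N\geq1$. Since $|m(\phi+\xi/N)-1|\le\|\xi'\|_\infty/N$, the non-pinching standard-like forcings $(\phi+\xi/N)/m(\phi+\xi/N)$ converge to $\phi$ in $X$. ∎

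## 5. Proof of Theorem D

Fix $b\in(0,1)$ and put $\beta=(\sqrt5-1)/2$. For each $\phi\in\mathcal S$ we can choose $\omega$ so that $f=f_{b,\omega,\phi}$ has rotation number $\beta$.

### 5.1 The classes $C^n$

Mollification does not increase $m$, and $m$ is lower semicontinuous. By mollifying and normalising we may therefore assume $\phi\in\mathcal S\cap C^\infty$. A $C^\infty$ circle diffeomorphism with rotation number $\beta$ is $C^\infty$-conjugate to $R_\beta$ [H]. Write $f=hR_\beta h^{-1}$ and $v=\log h'$. Then
$$\min(v\circ R_\beta-v)=\min\log f'=\log(1-b)<0.$$

As $p/q\to\beta$, the number
$$t=\frac{\log(1-b)}{\min(v\circ R_{p/q}-v)}$$
tends to $1$. Define $h_t$ by $h_t(0)=h(0)$ and $h_t'=e^{tv}/\int e^{tv}$. The map $g=h_tR_{p/q}h_t^{-1}$ satisfies $g^q=R_p$ and $\min g'=1-b$, and $g\to f$ in $C^\infty$. So $(g-\mathrm{id}-\omega)/b$ is standard-like, pinches at $(b,p/q)$, and tends to $\phi$. ∎

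### 5.2 The classes $\mathcal T_k$

We need a step-function analogue of the Douady–Yoccoz uniqueness theorem for automorphic measures [DY]. Write $S_j\sigma=\sum_{i<j}\sigma\circ R_\beta^i$.

**Lemma 5.** *Let $\sigma$ be a step function on $\mathbb T$. There is at most one non-atomic probability measure $\mu$ with*
$$\mu(A+\beta)=\int_Ae^\sigma\,d\mu\quad\text{for all Borel sets }A.\tag{10}$$
*If there is one, then $\int\sigma\,d\lambda=0$.*

*Proof.* Iterating (10) gives $\mu(A+j\beta)=\int_Ae^{S_j\sigma}d\mu$. In particular $\int e^{S_j\sigma}d\mu=1$. Since $S_j\sigma/j\to\int\sigma\,d\lambda$ uniformly, the last assertion follows.

Let $Q_n$ be the continued fraction denominators of $\beta$, and let $\delta_n=\operatorname{dist}(Q_n\beta,\mathbb Z)$. The points $j\beta$ with $0\le j<Q_n+Q_{n+1}$ leave gaps of length at most $\delta_n$, and any $Q_{n+1}$ successive terms of this sequence are $\delta_n$-separated. So if $J$ is a half-open arc of length $\delta_n$, the corresponding arcs $J+j\beta$ cover each point of $\mathbb T$ once or twice. Hence $G=\sum_{j<Q_n+Q_{n+1}}e^{S_j\sigma}$ satisfies
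$$1\le\int_JG\,d\mu\le2,\qquad\sup_JG\le e^{2V}\inf_JG,$$
where $V$ is the total variation of $\sigma$.

For any two non-atomic solutions $\mu,\mu'$ this gives $\mu(J)\le C\mu'(J)$, with $C=2e^{2V}$. Tiling an arbitrary arc by such arcs $J$ and letting $n\to\infty$, we get $\mu\le C\mu'$.

Let $t$ be maximal with $\mu\ge t\mu'$. If $t<1$, then $(\mu-t\mu')/(1-t)$ is also a non-atomic solution, so it is at least $\mu'/C$. This contradicts maximality. Thus $t=1$ and $\mu=\mu'$. ∎

Let $\phi=(w,\ell)\in\mathcal T_k$, and let $f$ be as above, with break points $x_i$ and slopes $s_i=1+bw_i$. Denjoy's theorem holds for PL homeomorphisms [H, Ch. VI]: if the rotation number is irrational, the map is topologically conjugate to the rotation. So $f=hR_\beta h^{-1}$ with $h(0)=0$.

Put $\theta_i=h^{-1}(x_i)$, and let $\sigma=\log s_i$ on $[\theta_i,\theta_{i+1})$. The Stieltjes measure $dh$ satisfies (10). By Lemma 5,
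$$\sum_i(\theta_{i+1}-\theta_i)\log s_i=0.\tag{11}$$

Take a sequence $p/q\to\beta$, and integers $0=j_1<\dots<j_{k+1}=q$ with $j_i/q\to\theta_i$. Define $s^{(q)}$ by changing one maximal coordinate of $s$, and no other, so that
$$\sum_i(j_{i+1}-j_i)\log s_i^{(q)}=0.$$
By (11), $s^{(q)}\to s$. So for large $q$, adjacent coordinates of $s^{(q)}$ are distinct, and $s^{(q)}_1=1-b$ is the smallest.

The construction in §3 now gives $f_q\in F^*$ of type $(1;j_1,\dots,j_k)$ with slopes $s^{(q)}$. Its forcing pinches at $(b,p/q)$, and the slopes of this forcing tend to $w$. It remains to show that the break points $x_i^{(q)}$ of $f_q$ tend to $x_i$.

Pass to any subsequence along which $x_i^{(q)}\to x_i'$ for all $i$ and the bounded sequence $f_q(0)$ converges. Then $f_q$ converges uniformly to a PL homeomorphism $f_\infty$ with slope $s_i$ on the possibly degenerate interval $[x_i',x_{i+1}']$. Its rotation number is $\beta$, so $f_\infty=h_\infty R_\beta h_\infty^{-1}$ with $h_\infty(0)=0$.

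We also have $f_q=h_qR_{p/q}h_q^{-1}$, where $h_q$ interpolates $j/q\mapsto z_j$ linearly. The $f_q$-invariant measures $(h_q)_*\lambda$ converge weakly to the unique $f_\infty$-invariant probability measure $(h_\infty)_*\lambda$. This limit is non-atomic, so the distribution functions $h_q^{-1}$ converge uniformly to $h_\infty^{-1}$. Therefore
$$h_\infty^{-1}(x_i')=\lim j_i/q=\theta_i.$$

It follows that $dh_\infty$ satisfies (10) with the same $\sigma$. Lemma 5 gives $h_\infty=h$, and so $x_i'=x_i$. This completes the proof. ∎
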